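\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\def\w{\wedge}
\def\C{{\mathbb C}}
\def\Pk{{\mathbb P}}
\def\Ok{{\mathcal O}}
\def\J{{\mathcal J}}
\def\M{{\mathcal M}}
\def\No{{\mathcal N}}
\def\E{{\mathcal E}}
\def\G{{\mathcal G}}
\def\K{{\mathcal K}}
\def\1{{\bf 1}}
\def\Im{{\rm Im\,}}
\def\rank{{\rm rank\,}}
\def\codim{{\rm codim\,}}
\def\la{\langle}
\def\ra{\rangle}
\def\m{{\mathfrak m}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Segre forms and a converse of B\'ezout's theorem]
{Segre forms and a converse of B\'ezout's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an algebraic vector bundle over a projective manifold and let
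$g\colon E\to F$ be a holomorphic morphism defined only on an open set.
We prove that the Segre form of the singular metric induced by $g$ satisfies a
B\'ezout inequality on all algebraic curves if and only if the integral closure of the
image of $g^*$ is algebraic. Otherwise there are curves of degree at most $d$ on which it has
mass at least $c\,d^{N/(N-1)}$, where $N=\dim\Pk(E)$.
Passing to jets, we get a B\'ezout type characterization of the algebraic sheaves among all
coherent analytic subsheaves of $\Ok(E^*)$, in particular of the algebraic germs among all
germs of possibly non-reduced analytic subspaces.
For an arbitrary local closed positive $(1,1)$-current, the B\'ezout inequality is equivalent to
domination by a global closed positive current.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected projective manifold of dimension $n\ge 2$ and let $g$ be a global
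section of a line bundle. If we integrate the Poincar\'e-Lelong formula over a curve $C$ on which
$g$ does not vanish identically, we get B\'ezout's inequality: $g$ has at most $K\deg C$ zeros on $C$,
with $K$ independent of $C$.

For a morphism $g\colon E\to F$ of Hermitian vector bundles, not injective along $Z$,
Andersson \cite{A} proved the formula
\begin{equation}\label{pl}
dd^cW^g=M^g+\1_{X\setminus Z}s(\Im g)-s(E).
\end{equation}
The residue $M^g$ carries the Segre numbers and the distinguished varieties of the
cokernel of $g^*$. The sum $M^g+\1_{X\setminus Z}s(\Im g)$ is the Segre form of $E$ equipped with the
singular metric $|g\alpha|$, cf.~\cite{LRSW}. By \eqref{pl} its integrals are
Chern numbers, so it obeys B\'ezout's inequality as well.

The Segre form also makes sense if $g$ is defined only on an open subset of $X$.
The purpose of this paper is to determine for which such $g$ the inequality survives.

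\smallskip
Let $E\to X$ be an algebraic vector bundle of rank $r$. Let $U\subset X$ be a connected open set in the
usual topology, $F\to U$ a Hermitian holomorphic vector bundle, and $g\colon E|_U\to F$ a
holomorphic morphism that is not identically $0$. We put
$$
\M=\Im g^*\subset\Ok(E^*).
$$
Locally, every non-zero coherent subsheaf of $\Ok(E^*)$ arises in this way.
Let $p\colon Y=\Pk(E)\to X$ be the bundle of lines, and let $N=n+r-1$ be its dimension.
As in \cite{A}, $G=g\alpha$ is a section of $p^*F\otimes L^*$ over $p^{-1}U$, where $L$ is the tautological
line bundle, and we have the current
$$
T_g=dd^c\log|g\alpha|^2_\circ .
$$
Fix a very ample line bundle $H\to Y$ and let $\deg C=H\cdot C$. An irreducible algebraic curve $C\subset Y$ is
\emph{admissible} if $G$ has only isolated zeros on $C\cap p^{-1}U$. The pullback of $T_g$ to the
normalization of $C$ is then $M_1^{g|_L}+s_1(\Im g|_L)$, the first Segre form of $L$ with its singular metric.
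For a test function $\chi\ge0$ in $U$, also considered as a function on $Y$, let
\begin{equation}\label{bez}
b_\chi(d)=\sup\Big\{\int_C\chi\,T_g;\ \ C \text{ admissible},\ \deg C\le d\Big\}.
\end{equation}
We say that $g$ \emph{satisfies B\'ezout's inequality at} $x\in U$ if $b_\chi(d)\le K_\chi d$ for all $\chi$ with support in
some neighborhood of $x$. If $r=1$, so that $\M$ is an ideal sheaf, and $F$ has a trivial metric,
then the integral in \eqref{bez} is the mean number of zeros on $C$, weighted by $\chi$, of a linear combination of the
generators.

A coherent subsheaf of $\Ok(E^*)$ is \emph{algebraic at} $x$ if its stalk at $x$ is generated by
Nash germs, see Section~\ref{nash}. Let $\overline\M$ denote the integral closure of $\M$.
Our first main result is the following dichotomy.

\begin{thm}\label{thmA}
Let $x\in U$.

\smallskip\noindent
(i) If $\overline\M$ is algebraic at $x$, then $g$ satisfies B\'ezout's inequality at $x$.

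\smallskip\noindent
(ii) If $\overline\M$ is not algebraic at $x$ and $\chi(x)>0$, then there is $c>0$ such that
\begin{equation}\label{gap}
b_\chi(d)\ge c\,d^{N/(N-1)}
\end{equation}
for all large $d$. This remains true if one discards all curves that are contained in a given
set of Lebesgue measure zero.
\end{thm}

Thus there is no growth rate between $d$ and $d^{N/(N-1)}$.
Both terms of the Segre form are needed in the theorem.
There are ideal sheaves with algebraic zero set for which the residue $M_1^g$ has mass $O(d)$ on
curves of degree $d$, whereas $b_\chi(d)\ge cd^2$, see Example~\ref{ex1}.

Up to $O(d)$ the function $b_\chi$ only depends on $\overline\M$, so it cannot detect more than the
integral closure. To reach $\M$ itself we use morphisms of higher rank, even when $\M$ is an ideal sheaf.
The morphism $g^*$ induces a morphism between the bundles of $k$-jets of sections of $F^*$ and $E^*$.
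Let $g^{(k)}\colon E_k\to F_k$ be its transpose. The bundle $E_k$ is algebraic, and we give $F_k$ any
Hermitian metric.

\begin{thm}\label{thmB}
For each $x\in U$ there is $k_0$ such that the following holds for every $k\ge k_0$:
The sheaf $\M$ is algebraic at $x$ if and only if $g^{(k)}$ satisfies B\'ezout's inequality at $x$.
If $\M$ is not algebraic at $x$, then \eqref{gap} holds for $g^{(k)}$, with $N=\dim\Pk(E_k)$.
\end{thm}

One can view this as a local version of the theorems of Chow and Serre, in which compactness is replaced by an
inequality for intersection numbers.

\smallskip
For singular metrics without analytic singularities, algebraicity is replaced by
domination by a global current.

\begin{thm}\label{thmC}
Let $T$ be a closed positive $(1,1)$-current in an open subset $U$ of a projective manifold $X$.
The following are equivalent:

\smallskip\noindent
(a) For each test function $\chi\ge 0$ in $U$ there are a constant $K$ and a set $A$ of measure zero such that
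$\int_C\chi T\le K\deg C$ for all irreducible algebraic curves $C\not\subset A$ to which $T$ can be restricted.

\smallskip\noindent
(b) For each compact subset of $U$ there is a closed positive current $S$ on $X$ such that $S\ge T$ in a
neighborhood of this set.
\end{thm}

Applying Theorem~\ref{thmC} on $Y$ and using Theorem~\ref{thmA} we get

\begin{cor}\label{corA}
Assume that $F$ is trivial with a trivial metric. Then $T_g$ is dominated near $p^{-1}(x)$ by a
closed positive current on $\Pk(E)$ if and only if $\overline\M$ is algebraic at $x$.
\end{cor}

Section~\ref{domsec} contains a version of Theorem~\ref{thmC} in every bidegree, with a consequence for the
distinguished varieties of a coherent sheaf.

\smallskip
The classical transcendental B\'ezout problem asks for bounds in terms of the growth of $g$, and it has a negative
answer, \cite{CS}. Here $g$ is fixed and the degree of the curve varies.
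Closest to our results are Sadullaev's characterization of algebraic sets by polynomial estimates, \cite{Sa},
and the B\'ezout estimates on transcendental graphs of Coman and Poletsky, \cite{CP}.
They concern reduced sets. For the ideal of a Zariski-dense set, \eqref{gap} comes down to the familiar
count of parameters in interpolation. To our knowledge the results are new
for non-reduced structures and for sheaves of higher rank.

Several ideas in the proofs are borrowed. The sequence of blow-ups in Section~\ref{proofA} follows Zariski's lemma on
divisorial valuations, see \cite[Lemma~2.45]{KM}. Lemma~\ref{krull} is an analytic form of a theorem of Eisenbud and Hochster, \cite{EH}.
Section~\ref{domsec} adapts the method of Chiose, Xiao and Popovici, \cite{Ch,Xi,Po}, which combines
Yau's theorem with Lamari's duality, \cite{La}.

Two things are not achieved. We know that the exponent in \eqref{gap} is optimal only when $N=2$, see
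Example~\ref{ex3}. Moreover, the ambient manifold is projective throughout, and we do not settle the related mass problems on
non-K\"ahler manifolds that lie behind the conjectures of Demailly-P\u aun and Boucksom, cf.~Remark~\ref{mass}.

\smallskip
Section~\ref{prel} fixes terminology. In Section~\ref{curves} we construct curves on which $T_g$ has large mass.
The three theorems are proved in Sections~\ref{proofA}, \ref{proofB} and~\ref{domsec}, and
Section~\ref{exsec} contains examples.

\section{Preliminaries}\label{prel}

We normalize $d^c$ so that $dd^c\log|\zeta|^2=[\zeta=0]$ in $\C$. The letter $K$ denotes constants that do
not depend on the curve under consideration. Integrals over curves are taken on the normalization.
A \emph{model} of $Y$ is a birational morphism $\pi\colon Y'\to Y$, where $Y'$ is a projective manifold.

\subsection{Segre forms on curves}
If $s$ is a local non-vanishing holomorphic section of $L$, then by definition $T_g=dd^c\log|gs|^2$.
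Thus $T_g$ is positive if $F$ is trivial with a trivial metric. Following \cite{A}, two morphisms
$g\colon E\to F$ and $g'\colon E\to F'$ are \emph{comparable} if locally $|g\alpha|\sim|g'\alpha|$ for $\alpha\in E$.
A change of metric on $F$ gives a comparable morphism.

\begin{lma}\label{comp}
If $g$ and $g'$ are comparable near the support of $\chi$, then
$$
\Big|\int_C\chi\,(T_g-T_{g'})\Big|\le K\deg C
$$
for all admissible curves $C$.
\end{lma}

\begin{proof}
The function $u=\log(|g\alpha|^2/|g'\alpha|^2)$ is bounded over the support of $\chi$, and the integral is
equal to $\int_Cu\,dd^c\chi$. Moreover, $\pm dd^c\chi$ is bounded by a multiple of a K\"ahler form in $c_1(H)$.
\end{proof}

\subsection{Nash germs}\label{nash}
An \'etale neighborhood $(X_1,x_1)\to(X,x)$ identifies a small neighborhood of $x_1$ with one of $x$.
A germ at $x$ of a holomorphic section of an algebraic vector bundle is a \emph{Nash germ} if it comes from
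a regular section on some \'etale neighborhood. Equivalently, its components in an algebraic frame are algebraic functions.
Finitely many Nash germs are defined on a common \'etale neighborhood. Hence a subsheaf is algebraic at $x$
if and only if, near $x$, it is the analytification of a coherent algebraic subsheaf on some $X_1$.

We use that analytification is exact and faithfully flat on stalks, and that it commutes with direct images
under proper morphisms, \cite[Expos\'e~XII]{SGA}. In particular, a finite intersection of subsheaves that are
algebraic at $x$ is algebraic at $x$.

\subsection{Integral closure}\label{intcl}
The stalk $\overline\M_x$ consists of all germs $\xi$ of sections of $E^*$ such that
$$
|\la\xi,\alpha\ra|\le K|g\alpha|,\quad \alpha\in E,
$$
near $x$. It contains $\M_x$. If $\xi_1,\ldots,\xi_m$ generate $\overline\M_x$, then $g$ is therefore
comparable to $(\xi_1,\ldots,\xi_m)\colon E\to\C^m$ near $x$.

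Let $\J$ be the ideal sheaf on $p^{-1}U$ generated by $G$, and let $\beta\colon B\to p^{-1}U$ be the
normalization of the blow-up along $\J$. Then $\J\Ok_B=\Ok(-\sum m_iD_i)$, where the $D_i$ are irreducible
hypersurfaces. Only finitely many of them meet the compact set $(p\beta)^{-1}(x)$, and we call these
the \emph{Rees divisors at} $x$. Notice that $\la\xi,\alpha\ra$ is a section of $L^*$.
Since $B$ is normal,
\begin{equation}\label{rees}
\overline\M_x=\bigcap_i\M_i,
\end{equation}
where $i$ runs over the Rees divisors at $x$, and $\M_i$ consists of the germs $\xi$ such that $\beta^*\la\xi,\alpha\ra$
vanishes to order at least $m_i$ along $D_i$ over some neighborhood of $x$.

\section{Curves of large mass}\label{curves}

The curves are found on a model of $Y$. We first construct a curve germ through many zeros of $G$, possibly lying inside an
exceptional divisor, and then move it slightly. In the second step the zeros can disappear, but their mass
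is taken over by the term $s_1(\Im g|_L)$.

\begin{prop}\label{large}
Let $\pi\colon Y'\to Y$ be a model and let $W\subset Y'$ be either $Y'$ or an irreducible algebraic hypersurface.
Assume that $w=\dim W\ge2$. Let $\Omega$ be a small coordinate ball in $Y'$, relatively compact in
the set where $\pi^*\chi>0$, such that $W\cap\Omega$ is smooth and connected. In $\Omega$ write
$$
\pi^*G=t^aG',
$$
where $t$ is a local equation for $W$ (with $a=0$ if $W=Y'$) and $G'$ does not vanish identically on $W\cap\Omega$.

If $G'$ vanishes on a set $\Gamma\subset W\cap\Omega$ that is Zariski-dense in $W$, then
$b_\chi(d)\ge c\,d^{w/(w-1)}$ for all large $d$. The curves can be chosen so that they are not contained in a given set of measure zero.
\end{prop}

Here $\Omega$ is small enough that $F$ is trivial near the closure of $p\pi(\Omega)$ and $\pi^*L$ is trivial on $\Omega$.
Thus $G'$ is a tuple of holomorphic functions.

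\begin{proof}
Write $\chi$ as a finite sum of non-negative test functions, each with support in a set where $F$ is trivial, in such a way that
the first one, $\chi_0$, has a positive lower bound on $\Omega$. By Lemma~\ref{comp} we can use a trivial
metric in each term, at the cost of an error $K\deg C$. Each term is then non-negative. It is therefore
enough to find, for each integer $q\ge1$, an admissible curve of degree at most $Kq^{w-1}$ on which $T_g$,
with the trivial metric, has mass at least $q^w/2$ over $\Omega$. Indeed, then
$b_\chi(Kq^{w-1})\ge cq^w-K'q^{w-1}$ for all $q$.

\smallskip
Let $H'$ be very ample on $Y'$. Choose sections $\ell_0,\ldots,\ell_w$ of $H'$ such that $z_i=\ell_i/\ell_0$
define a dominant rational mapping $z\colon W\dashrightarrow\C^w$. If $W$ is a hypersurface, choose also a section $s_0$ of
a fixed power of $H'$ that vanishes to order exactly one along $W$. Let $W^\circ$ be the non-empty
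Zariski-open subset of $W$ where $W$ is smooth, $\ell_0\neq0$, $z$ is a local coordinate system,
and, in the hypersurface case, $ds_0\ne0$.

By Hermite interpolation in each variable, the polynomials on $\C^w$ of degree at most $2wq$ take arbitrary
$1$-jets at the $q^w$ points of the grid $\{1,\ldots,q\}^w$. This is a Zariski-open condition on tuples of $q^w$ points.
Hence it holds for the images under $z$ of all tuples in a non-empty Zariski-open subset of $(W^\circ)^{q^w}$.
Since $\Gamma$ is Zariski-dense in $W$, its Cartesian powers are Zariski-dense in those of $W$. We can therefore find
such a tuple $y_1,\ldots,y_{q^w}$ with all $y_j$ in $\Gamma\cap W^\circ$.

At each $y_j$ choose $v_j\in T_{y_j}W$ at which the initial form of some component of $G'|_W$ is non-zero. Take polynomials
$P_1,\ldots,P_{w-1}$ in $z$, of degree at most $2wq$, that vanish at each $y_j$ and whose differentials span the
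annihilator of $v_j$ in $T^*_{y_j}W$. Then $s_i=\ell_0^{2wq}P_i$ are sections of $(H')^{2wq}$ on $Y'$.
Including $s_0$ in the hypersurface case, we get a tuple $s$ of $N-1$ sections with independent differentials at each $y_j$.
Near $y_j$ their common zero set is a disc $\Delta_j\subset W\cap\Omega$ tangent to $v_j$. We take these discs small and with disjoint closures.
On $\Delta_j$ the tuple $G'$ vanishes at $y_j$ but not identically, so $dd^c\log|G'|^2$ has mass at least $1$ there.

\smallskip
Now replace $s$ by a nearby tuple $s'$ of sections of the same very ample line bundles, and let $C'$ be its zero set.
By the theorems of Bertini, Sard and Fubini, the following holds for almost all $s'$. The set $C'$ is a smooth irreducible curve. It is
not contained in the exceptional locus of $\pi$, nor in the preimage of the given set of measure zero. Finally, it
meets the zero set of $\pi^*G$ in a discrete set. Then $C=\pi(C')$ is admissible, $C'$ is its normalization, and
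$$
\deg C=\pi^*H\cdot C'\le Kq^{w-1}.
$$
By the implicit function theorem $C'$ contains disjoint discs $\Delta_j'$ whose parametrizations tend uniformly to those of $\Delta_j$
as $s'\to s$. The pullbacks of $G'$ then converge uniformly, so the subharmonic functions $\log|G'|^2$ converge in $L^1_{\rm loc}$.
If $s'$ is close enough to $s$, it follows that $dd^c\log|G'|^2$ has mass at least $1/2$ on each $\Delta'_j$. On $\Delta_j'$ we have
$$
\pi^*T_g=a\,dd^c\log|t|^2+dd^c\log|G'|^2\ge dd^c\log|G'|^2 .
$$
Summing over $j$ we get the mass $q^w/2$.
\end{proof}

\section{Proof of Theorem~\ref{thmA}}\label{proofA}

\subsection{Proof of (i)}
In view of Section~\ref{intcl}, part (i) follows from

\begin{lma}\label{upper}
If $g$ is comparable near $x$ to $g'=(\xi_1,\ldots,\xi_m)$, where the $\xi_j$ are Nash germs of sections of $E^*$,
then $g$ satisfies B\'ezout's inequality at $x$.
\end{lma}

\begin{proof}
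By Lemma~\ref{comp} it is enough to estimate $T_{g'}$, with the trivial metric on $\C^m$.
Let the $\xi_j$ be regular on a connected affine \'etale neighborhood $X_1$. Let $\tau\colon\bar X_1\to X$ be the
normalization of $X$ in the function field of $X_1$. It is a finite morphism, and $X_1$ is an open subset of $\bar X_1$ by Zariski's main theorem.
Choose an ample line bundle $A\to\bar X_1$ with a section $t$ that vanishes outside $X_1$ but not at $x_1$.
For large $l$, the products $t^l\xi_j$ extend to global sections of $\tau^*E^*\otimes A^l$. They define
global sections $\sigma_j$ of a line bundle $\Lambda$ on $\Pk(\tau^*E)$. Let $V_1$ be a small neighborhood of $x_1$
on which $t\ne0$ and which we identify with a neighborhood $V$ of $x$. Over $V_1$ we have
$$
T_{g'}=dd^c\log\sum|\sigma_j|^2.
$$
The induced mapping $\tilde\tau\colon\Pk(\tau^*E)\to Y$ is finite, so $K\tilde\tau^*H-\Lambda$ is ample for some $K$.
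Let $C$ be admissible and let $C_i$ be the components of $\tilde\tau^{-1}C$ that have points over $V_1$.
If $e_i$ is the degree of $C_i\to C$, then $\sum e_i\le\deg\tau$. The $\sigma_j$ do not all vanish identically on $C_i$, and hence
$dd^c\log\sum|\sigma_j|^2$ is a positive measure on $C_i$ of total mass
$\Lambda\cdot C_i\le Ke_i\deg C$. Thus the mass of $T_{g'}$ on $C\cap p^{-1}V$ is at most $K\deg\tau\deg C$.
\end{proof}

\subsection{Centers of Rees divisors}
Let $D$ be a Rees divisor at $x$ and let $\pi\colon Y'\to Y$ be a model. The mapping
$$
\sigma=\pi^{-1}\beta\colon B\dashrightarrow(p\pi)^{-1}U
$$
is bimeromorphic, and holomorphic outside a set of codimension two since $B$ is normal.
Let $D^\circ\subset D$ be the connected dense open set where $B$ and $D$ are smooth,
$\sigma$ is holomorphic, and $\sigma|_D$ has its maximal rank $\rho$.
Let $W\subset Y'$ be the Zariski closure of $\sigma(D^\circ)$. By the identity theorem, $W$ is irreducible, and it is also the
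Zariski closure of the image of any non-empty open subset of $D^\circ$.

We say that $D$ is \emph{algebraic} if there is a model for which $\rho=\dim W=N-1$.

\begin{lma}\label{zariski}
There is a model for which $\codim W\le1$.
\end{lma}

\begin{proof}
Let $\kappa(Y')\ge0$ be the order of vanishing along $D$ of the Jacobian of $\sigma$. Assume that
$\codim W\ge 2$. By Hironaka's theorem there is a model $\nu\colon Y''\to Y'$ such that $\nu^{-1}W$ is a hypersurface.
All its components are exceptional, so the Jacobian of $\nu$ vanishes on it. We have $\sigma=\nu\sigma'$, where
$\sigma'$ is the mapping associated with $Y''$, and $\sigma'$ takes general points of $D$ into $\nu^{-1}W$.
By the chain rule, $\kappa(Y'')\le\kappa(Y')-1$. Thus the procedure stops after finitely many steps.
\end{proof}

\begin{lma}\label{nonalg}
If some Rees divisor $D$ at $x$ is not algebraic and $\chi(x)>0$, then the conclusion of Theorem~\ref{thmA}~(ii) holds.
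\end{lma}

\begin{proof}
Take a model as in Lemma~\ref{zariski}. Either $W=Y'$, or $W$ is a hypersurface and $\rho<N-1$.
In the second case $\rho\ge1$, since otherwise $W$ would be a point. Hence $\dim W\ge 2$ in both cases.

Since $D$ has points over $x$, there is $q\in D^\circ$ over $\{\chi>0\}$ such that $y=\sigma(q)$ is a smooth point of $W$.
Let $\Omega$ be a small ball about $y$ and write $\pi^*G=t^aG'$ as in Proposition~\ref{large}.
Let $\Gamma\subset W\cap\Omega$ be the image of a small neighborhood of $q$ in $D^\circ$. It is Zariski-dense in $W$.

We claim that $G'$ vanishes on $\Gamma$. If $W=Y'$ this is clear, since $\beta^*G$ vanishes on $D$.
Assume that $W$ is a hypersurface and that $G'(\sigma(q'))\neq0$ for some $q'\in D^\circ$ near $q$. Then the pullback of $\J$ is
principal near $\sigma(q')$. By the universal property of the normalized blow-up, $\sigma^{-1}$ is holomorphic there.
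Hence $\sigma$ is an immersion at $q'$, so $\rho=N-1$, which is a contradiction.

Now Proposition~\ref{large} applies, and $w/(w-1)\ge N/(N-1)$.
\end{proof}

\subsection{Proof of (ii)}
By Lemma~\ref{nonalg} and \eqref{rees} it remains to prove that $\M_i$ is generated by Nash germs if $D=D_i$ is algebraic.

Take a model with $\rho=\dim W=N-1$. After an embedded resolution we can assume that $W$ is smooth.
Put $f=p\pi\colon Y'\to X$. Since the bimeromorphic mapping $\sigma$ does not contract $D$,
the strict transform $W'$ of $D$ is an irreducible hypersurface in $f^{-1}U$, and $\sigma$ identifies neighborhoods of dense open subsets of $D$ and $W'$.
As $W'\subset W$ and $W$ is smooth, $W'$ is a connected component of $W\cap f^{-1}U$. Therefore
$\M_i$ is the stalk at $x$ of the analytic sheaf
\begin{equation}\label{push}
f_*\big(\pi^*L^*\otimes\Ok(-m_iW')\big)\subset f_*\pi^*L^*=\Ok(E^*).
\end{equation}

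Consider the Stein factorization of $W\to X$. Over a suitable \'etale neighborhood $X_1$ of $x$, its finite part splits into pieces
with at most one point over $x_1$. Hence $W\times_XX_1$ is a disjoint union of open and closed algebraic subsets, each of which
has connected or empty fiber over $x_1$. Let $W_1$ be the union of those whose fiber is non-empty and lies in $W'$.
Over a neighborhood of $x$, both $W_1$ and $W'$ are open and closed in $W$, and they have the same fiber over $x$.
Since $f$ is proper, they coincide over a smaller neighborhood.

If we replace $W'$ by $W_1$ in \eqref{push} we get a coherent algebraic subsheaf of $E^*$ on $X_1$. By Section~\ref{nash}
its analytification has the stalk $\M_i$. This completes the proof of Theorem~\ref{thmA}.

\section{Jets and the proof of Theorem~\ref{thmB}}\label{proofB}

We need a uniform version of Krull's intersection theorem. Let $\m_y$ be the maximal ideal at $y$.

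\begin{lma}\label{krull}
Let $\G$ be a coherent analytic sheaf near $x$. There is $k_0$ with the following property:
If $h$ is a section of $\G$ near $x$ and $h_y\in\m_y^{k_0+1}\G_y$ for all $y$ near $x$, then $h_x=0$.
\end{lma}

\begin{proof}
A primary decomposition of $0$ in $\G_x$ embeds $\G$ near $x$ in a finite direct sum of quotients, each of which has only one
associated prime at $x$. The hypothesis on $h$ passes to these quotients. We can thus assume that $\G_x$ has a single
associated prime. Let $Z$ be its zero set and $I$ the ideal sheaf of $Z$, and choose $k_0$ so that
$I^{k_0+1}\G=0$ near $x$. If $h_x\neq0$, then the support of $h$ is equal to $Z$ near $x$.

At a smooth point of $Z$ close to $x$, choose coordinates $(t,z)$ such that $Z=\{z=0\}$. Multiplication by functions of $t$ makes $\G$
a coherent sheaf of $\Ok_Z$-modules. It is locally free on a non-empty open set $Z^\circ$. For $y\in Z^\circ$ we have
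$\m_y^{k_0+1}\subset(t-t(y))+I^{k_0+1}$, so $h_y\in(t-t(y))\G_y$. Thus $h$ is a section of a vector bundle on $Z^\circ$
that vanishes at each point, and so $h=0$ on $Z^\circ$. This contradicts that the support of $h$ is $Z$.
\end{proof}

Let $\E=\Ok(E^*)$ and let $\Delta_k$ be the $k$th infinitesimal neighborhood of the diagonal, with projections $p_1,p_2$ to $X$.
The sheaf of $k$-jets is $P^k\E=p_{1*}p_2^*\E$. It is locally free, and the ring $P^k=p_{1*}\Ok_{\Delta_k}$ acts on it
by $\Ok$-linear endomorphisms. The jet mapping $j^k\colon\E\to P^k\E$ satisfies $j^k(ah)=j^k(a)j^k(h)$.

The image $\M^{(k)}\subset P^k\E$ of the adjoint of $g^{(k)}$ is the $\Ok$-module generated by $j^k\M$.
It is stable under $P^k$, and its values at a point $y$ are the $k$-jets at $y$ of the germs in $\M_y$.
Let $\No$ be its integral closure.

\begin{lma}\label{jets}
The module $\No_x$ is stable under $P^k$. If $k\ge k_0$, where $k_0$ is given by Lemma~\ref{krull} for
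$\G=\E/\M$, then
\begin{equation}\label{recover}
\M_x=\{h\in\E_x;\ j^kh\in\No_x\}.
\end{equation}
\end{lma}

\begin{proof}
Let $\eta_i$ generate $\M^{(k)}_x$ and let $A$ be an endomorphism that preserves $\M^{(k)}_x$. If $\xi\in\No_x$, then
$$
|\la A\xi,\alpha\ra|=|\la\xi,A^*\alpha\ra|\le K\sum|\la A\eta_i,\alpha\ra|\le K'\sum|\la\eta_i,\alpha\ra|,
$$
so $A\xi\in\No_x$. This proves the first statement.

The inclusion $\subset$ in \eqref{recover} is clear. Assume that $j^kh\in\No_x$, and let $y$ be close to $x$. Each $\alpha$ that annihilates all
$\eta_i(y)$ annihilates $j^kh(y)$. Hence $j^kh(y)$ is the $k$-jet of a germ in $\M_y$, that is, $h\in\M_y+\m_y^{k+1}\E_y$.
By Lemma~\ref{krull}, $h\in\M_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Assume that $\M_x$ is generated by Nash germs $\xi_i$, and let $z$ be algebraic local coordinates. Then $\M^{(k)}_x$
is generated by the Nash germs $j^k(z^\gamma\xi_i)$, $|\gamma|\le k$. Thus $g^{(k)}$ is comparable to the morphism defined by
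these germs, and it satisfies B\'ezout's inequality at $x$ by Lemma~\ref{upper}.

For the remaining statements it is enough, by Theorem~\ref{thmA}~(ii) applied to $g^{(k)}$, to show that $\M$ is algebraic at $x$ if
$\No$ is, and $k\ge k_0$. Let $\No$ be the analytification of $\No_1\subset P^k\E$ on an \'etale neighborhood $X_1$.
By Lemma~\ref{jets} the coherent sheaf $P^k\No_1/\No_1$ has vanishing analytic stalk at $x_1$.
After shrinking $X_1$ we can therefore assume that $\No_1$ is stable under $P^k$.
Then $Q=P^k\E/\No_1$ is a coherent algebraic sheaf on the $k$th infinitesimal neighborhood of the diagonal of $X_1$, and
$j^k$ induces an $\Ok$-linear algebraic morphism
$$
\E\to p_{2*}Q .
$$
Its kernel is a coherent algebraic subsheaf of $\E$ on $X_1$. The formation of this kernel commutes with analytification,
and by \eqref{recover} its analytic stalk is $\M_x$.
\end{proof}

\section{Domination by global currents}\label{domsec}

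Let $X\subset\Pk^M$ and let $\theta$ be the Fubini-Study form, so that $\int\theta^M=1$. A current is called positive if it is
non-negative on strongly positive test forms, as in \cite[Chapter~III]{De}. For a positive current $\gamma$ of
bidimension $(l,l)$ on $X$, $1\le l\le n-1$, not necessarily closed, let
$$
m(\gamma)=\sup_\Theta\int_X\gamma\w\Theta^l ,
$$
where $\Theta$ runs over the K\"ahler forms on $\Pk^M$ that are cohomologous to $\theta$.
If $S\ge\gamma$ is closed, then clearly $m(\gamma)\le\deg S$, where $\deg S=\int S\w\theta^l$.

\begin{prop}\label{dom}
If $m(\gamma)<\infty$, then there is a closed positive current $S\ge\gamma$ on $X$ with $\deg S\le\binom Ml\,m(\gamma)$.
\end{prop}

\begin{proof}
Put $k=M-l$ and $A=\binom Ml m(\gamma)$. It is enough to find $S$ on $\Pk^M$. In fact, $\1_XS$ is then closed by the
Skoda-El Mir theorem, and it defines a current on $X$. Averaging $\gamma$ over automorphisms of $\Pk^M$ close to the identity gives smooth positive forms that
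tend to $\gamma$, and it does not increase $m$. By weak compactness of positive currents of bounded degree,
we can thus assume that $\gamma$ is a smooth positive $(k,k)$-form on $\Pk^M$.

Let $\Psi$ be a smooth strongly positive $(l,l)$-form with $dd^c\Psi=0$. We claim that
\begin{equation}\label{claim}
\int\gamma\w\Psi\le A\int\theta^k\w\Psi.
\end{equation}
Let $\mu=\gamma\w\Psi+\epsilon\theta^M$. By Yau's theorem, \cite{Yau}, there is a K\"ahler form $\Theta$, cohomologous to $\theta$,
such that $\Theta^M=\mu/\int\mu$. Put $u=\Theta^k\w\Psi/\Theta^M$.
A decomposable positive $(l,l)$-form of trace $1$ with respect to $\Theta$ is bounded by $\Theta^l/l!$ in the strong sense, as one sees in an
adapted orthonormal frame. Hence $\Psi\le\binom Ml u\,\Theta^l$ in the strong sense, and
$$
\gamma\w\Psi\le\binom Ml u\,\gamma\w\Theta^l .
$$
In particular $\gamma\w\Psi=0$ where $u=0$. By the Cauchy-Schwarz inequality on $\{u>0\}$,
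$$
\Big(\int\gamma\w\Psi\Big)^2\le\int u\,\gamma\w\Psi\ \int u^{-1}\gamma\w\Psi
\le A\int u\,\mu=A\int\mu\int\Theta^k\w\Psi .
$$
The last integral is equal to $\int\theta^k\w\Psi$, since $\Theta^k-\theta^k$ is $dd^c$-exact. Letting $\epsilon\to0$ we get \eqref{claim}.

Let $\K$ be the space of smooth real $dd^c$-closed $(l,l)$-forms. By \eqref{claim}, the functional $A\theta^k-\gamma$ is
non-negative on the strongly positive forms in $\K$. Moreover, $\K$ contains $\theta^l$, which is an order unit for the cone of strongly
positive forms. By the Hahn-Banach theorem, the restriction of the functional to $\K$ extends to a positive current $R$.
Now $S=R+\gamma\ge\gamma$ coincides with $A\theta^k$ on $\K$, so $\deg S=A$.
Since $\K$ contains the $(l,l)$-component of each real exact $2l$-form, $S$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Assume (b), with $S\ge T$ near the support of $\chi$. Let $A$ be the set where the local potentials of $S$ are $-\infty$.
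If $C\not\subset A$, then $S$, $T$ and $S-T$ all restrict to positive measures on $C$ there. Hence
$\int_C\chi T\le\sup\chi\ [S]\cdot C\le K\deg C$.

Assume (a), and take $\chi$ equal to $1$ near the given compact set. By Proposition~\ref{dom} it is enough to bound $m(\chi T)$.
By Tian's theorem, \cite{Ti}, each $\Theta$ is a uniform limit of forms $\Theta_j$, where $j\Theta_j$ is the Fubini-Study form defined by a
Hermitian norm on $H^0(\Pk^M,\Ok(j))$. Let $C$ be the curve cut out in $X$ by $n-1$ independent Gaussian sections for this norm.
By Crofton's formula, the mean value of $[C]$ is $(j\Theta_j)^{n-1}|_X$.

Write $\chi=\sum\chi_i$, where $T=dd^c\varphi_i$ near the support of $\chi_i$. Almost surely $C$ is irreducible of degree $j^{n-1}\deg X$, it is not contained in
$A$, and the $\varphi_i$ are locally integrable on it. By Fubini's theorem,
$$
j^{n-1}\int_X\chi T\w\Theta_j^{n-1}=\sum_i\int_X\varphi_i\,dd^c\chi_i\w(j\Theta_j)^{n-1}
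$$
is the mean value of $\sum_i\int_C\varphi_i\,dd^c\chi_i=\int_C\chi T$, and this is at most $Kj^{n-1}\deg X$.
Letting $j\to\infty$ we get $m(\chi T)\le K\deg X$.
\end{proof}

The next statement only involves currents on $X$. If $E$ and $F$ have trivial metrics over $U$, then $M^g_k$ is a closed positive current.
Its fixed part is a sum, with positive coefficients, of the distinguished varieties of codimension $k$ of $\Ok(E^*)/\M$, see \cite{A}.

\begin{cor}
Assume that the metrics are trivial, $1\le k\le n-1$, $\chi(x)>0$ and $m(\chi M^g_k)<\infty$.
Then each distinguished variety of codimension $k$ through $x$ is contained in an algebraic variety of the same dimension.
\end{cor}

\begin{proof}
Let $S\ge\chi M^g_k$ be given by Proposition~\ref{dom}. Near $x$, its Lelong numbers along such a variety are at least some $c>0$.
By Siu's theorem, \cite{Siu}, the set where the Lelong numbers of $S$ are at least $c$ is analytic of dimension at most $n-k$.
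It is algebraic by Chow's theorem.
\end{proof}

\section{Some examples and remarks}\label{exsec}

In this section $X=\Pk^n$, $E$ is the trivial line bundle, $U\subset\C^n$, and all metrics are trivial.

\begin{ex}\label{ex1}
In $\C^3$ with coordinates $(z_1,z_2,\zeta)$, let
$$
g=(z_2-e^\zeta z_1,\ z_1^2).
$$
The zero set is the $\zeta$-axis, and the ideal contains $(z_1,z_2)^2$. On an admissible curve of degree $d$, the residue
$M_1^g$ is therefore bounded by twice the divisor of $z_1$ or of $z_2$, so its mass is at most $2d$.
Thus the multiplicities obey B\'ezout's inequality.

Blow up the axis and use the chart $z_2=uz_1$. Then $\pi^*g=z_1(u-e^\zeta,\,z_1)$. The second factor vanishes
on the curve $u=e^\zeta$ in the exceptional divisor $W$, and this curve is Zariski-dense in $W$.
By Proposition~\ref{large}, $b_\chi(d)\ge cd^2$ if $\chi$ is positive at some point of the axis.
Apart from $O(d)$, all this mass comes from $s_1(\Im g)$.
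\end{ex}

\begin{ex}\label{ex2}
Let $g=(z_1z_2,\ z_1^2-e^\zeta z_2^2)$. Locally $|g|\sim|z_1|^2+|z_2|^2$, so $g$ satisfies B\'ezout's inequality everywhere.
If $az_1^2+bz_1z_2+cz_2^2$ is the quadratic part along the axis of an element of the ideal, then $c=-e^\zeta a$.
In any system of generators, some element has $a\not\equiv0$, so the generators cannot all be Nash germs.
Hence the jets in Theorem~\ref{thmB} cannot be dispensed with.
\end{ex}

\begin{ex}\label{ex3}
Let $n=2$ and $g=z_2-e^{z_1}$. On the curve $\{P=0\}$ of degree $d$, the current $T_g$ counts the zeros of $P(z_1,e^{z_1})$.
By Tijdeman's theorem, \cite{Tij}, a non-zero exponential polynomial with $\nu$ coefficients and frequencies bounded by $\lambda$ has
$O(\nu+\lambda)$ zeros in a fixed disc. Hence $b_\chi(d)=O(d^2)$, and \eqref{gap} is optimal for $N=2$.

For general $n$, let $\Gamma$ be the image of a disc under $t\mapsto(e^{\lambda_1t},\ldots,e^{\lambda_nt})$, where the $\lambda_j$ are linearly
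independent over the rationals. An irreducible curve $C$ of degree $d$ imposes at most $kd+1$ conditions on polynomials of degree $k$. It therefore lies in a
hypersurface of degree $k=O(d^{1/(n-1)})$. By Tijdeman's theorem again, $C\cap\Gamma$ has $O(d^{n/(n-1)})$ points.
So the number of interpolation points in Section~\ref{curves} is of the best possible order.
We do not know whether the same bound holds for the whole Segre form.
\end{ex}

\begin{remark}\label{mass}
Let $\Gamma=\{g=0\}$ be a smooth transcendental curve in a ball $U\subset\C^3$, let $\pi\colon\widetilde U\to U$ be the blow-up along $\Gamma$,
and let $\omega$ be a Hermitian metric on $\widetilde U$. Outside the exceptional divisor $\pi^*T_g$ coincides with a smooth form on $\widetilde U$.
If $\chi$ is positive somewhere on $\Gamma$, then Corollary~\ref{corA} and Proposition~\ref{dom} give $m(\chi T_g)=\infty$. Hence
$$
\sup_\Theta\int_{\widetilde U}\pi^*(\chi\Theta^2)\w\omega=\infty,
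$$
where $\Theta$ runs over a fixed K\"ahler class on $\Pk^3$. On a compact modification of $\Pk^3$ such suprema are finite, because
the bounded mass property is a bimeromorphic invariant, see \cite{BGL}. This invariance therefore has no local counterpart.
The bounded mass property can fail on compact non-K\"ahler manifolds, \cite{XZ}. It is the hypothesis under which the conjectures of
Demailly-P\u aun and Boucksom are treated in \cite{BGL}.
\end{remark}

\end{document}
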